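\documentclass[a4paper,twoside]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbC{\mathbb{C}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frs{\mathfrak{s}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Higher rank Lie groups fail the Approximation Property]{A short proof that higher rank simple Lie groups fail the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haagerup and de Laat, building on work of Lafforgue and de la Salle, showed that a connected simple Lie group of real rank at least two does not have the Approximation Property (AP). We give a short proof of this theorem. The only harmonic analysis in it is Plancherel's theorem on $\bbR^2$ and $\bbR^3$, and the main estimate comes from the fact that a quadratic polynomial has at most two roots. A single argument covers $\SL(3,\bbR)$, $\Sp(2,\bbR)$ and all other groups of higher rank, with no condition on the center.
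\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
Let $G$ be a locally compact group. Its Fourier algebra $A(G)$, which is a subalgebra of $C_0(G)$, consists of the matrix coefficients of the left-regular representation \cite{eymard}. It is contained in the Banach space $M_0A(G)$ of completely bounded Fourier multipliers, for which we use the following description (see \cite{bozejkofendler}, \cite{jolissaint}). A function $\varphi$ belongs to the closed unit ball of $M_0A(G)$ if and only if there are continuous maps $P,Q$ from $G$ to the closed unit ball of a Hilbert space such that
\begin{equation} \label{eq:PQ}
  \varphi(y^{-1}x)=\langle P(x),Q(y) \rangle, \qquad x,y \in G.
\end{equation}
The space $M_0A(G)$ has a natural predual $M_0A(G)_*$, which is recalled in Section \ref{sec:preliminaries}. The following notion is due to Haagerup and Kraus \cite{haagerupkraus}.
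\begin{dfn}
The group $G$ has the Approximation Property (AP) if the constant function $1$ lies in the $\sigma(M_0A(G),M_0A(G)_*)$-closure of $A(G)$.
\end{dfn}
Lafforgue and de la Salle showed that the AP fails for $\SL(3,\bbR)$ \cite{ldls}. Haagerup and de Laat then treated $\Sp(2,\bbR)$ and deduced the theorem below for groups with finite center \cite{hdl1}. In a second paper they removed this condition by a separate analysis of the universal cover of $\Sp(2,\bbR)$ \cite{hdl2}.
\begin{unnumberedtheorem}
No connected simple Lie group of real rank at least two has the AP.
\end{unnumberedtheorem}
These proofs, and the streamlined account for $\SL(3,\bbR)$ in \cite{delasalle}, follow a method of Lafforgue \cite{lafforgue}. One averages the multipliers over a maximal compact subgroup, proves H\"older estimates for the spherical functions of compact Gelfand pairs, transports these estimates to the Weyl chamber by $KAK$ computations, and adds them up along a path to infinity. For $\Sp(2,\bbR)$, the proof in \cite{hdl1} uses two Gelfand pairs and a uniform inequality for Jacobi polynomials \cite{hs}.

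The proof given here needs none of these steps, and it uses no permanence properties of the AP. We fix a smooth probability density $f$ and a suitable element $a \in G$, and show that $f * \delta_{a^n} * f$ converges in $M_0A(G)_*$. To do so, we consider the elements $g$ for which replacing $a^n$ by $a^ng$ causes a summable error, whatever test function stands on the right. These elements form a group. It contains the root subgroups contracted by $a$ for an elementary reason, and one application of Plancherel's theorem shows that it also contains two root subgroups expanded by $a$. Hence it contains $a$ itself, which gives the convergence.

Several ideas come from earlier work. The aim of producing a Cauchy sequence of probability measures goes back to \cite{lafforgue} (see also \cite{delasalle}), and an element of $M_0A(G)_*$ is also the obstruction to the AP in property (T$^*$) of Haagerup, Knudby and de Laat \cite{hkdl}. The combination of Mautner's lemma with Fourier analysis on the abelian normal subgroups of $\SL(2,\bbR) \ltimes \bbR^2$ and $\SL(2,\bbR) \ltimes \bbR^3$ is modelled on the classical proof of Kazhdan's property (T) \cite[Sections 1.4--1.6]{bhv}. Multipliers were restricted to nilpotent subgroups by Haagerup in order to disprove weak amenability \cite{haagerup}, and unipotent subgroups are also used over non-archimedean fields \cite{ldls}, \cite{liao}. Closest in spirit is the work on uniformly convex Banach spaces of Oppenheim \cite{oppenheim} and of de Laat and de la Salle \cite{dldls}, who construct Cauchy nets from products of measures on root subgroups, ordered according to the root system. To our knowledge, the subgroup argument described above, which replaces both these products and the paths in the Weyl chamber, has not been applied to the AP before.

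Section \ref{sec:preliminaries} contains an inequality for measures on abelian subgroups and the facts about Lie algebras that we need. The theorem is proved in Section \ref{sec:main}.

\section{Multipliers and Lie algebras} \label{sec:preliminaries}
From now on, $G$ is a connected simple Lie group with Lie algebra $\frg$ and a fixed Haar measure, which is both left and right invariant.

\subsection{The predual}
We write the convolution of complex measures on $G$ as a product. An element $g \in G$ is identified with the point mass $\delta_g$, and a function in $L^1(G)$ with the measure of which it is the density. The point mass at the identity is written $1$. For a complex measure $\mu$, let $\|\mu\|_1$ be its total variation norm, let $\langle \mu,\varphi \rangle=\int \varphi \, d\mu$, and put
\[
  \|\mu\|_*=\sup\{ |\langle \mu,\varphi \rangle| \mid \|\varphi\|_{M_0A(G)} \leq 1 \}.
\]
The predual $M_0A(G)_*$ is the completion of $L^1(G)$ in this norm \cite[Proposition 1.10]{dch}. By \eqref{eq:PQ}, the norm of $M_0A(G)$ dominates the supremum norm and is invariant under left and right translations. Therefore, for all complex measures $\alpha,\beta,\mu$,
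\begin{equation} \label{eq:module}
  \|\mu\|_* \leq \|\mu\|_1, \qquad \|\alpha\mu\beta\|_* \leq \|\alpha\|_1\|\mu\|_*\|\beta\|_1.
\end{equation}
The space $C_c^{\infty}(G)$ is stable under translations. For $h \in C_c^{\infty}(G)$ and $W \in \frg$, the fundamental theorem of calculus gives a constant $C$ such that
\begin{equation} \label{eq:lipschitz}
  \|\exp(tW)h-h\|_1 \leq C|t|, \qquad \|h\exp(tW)-h\|_1 \leq C|t|, \qquad t \in \bbR.
\end{equation}

\subsection{Measures on abelian subgroups}
Let $V \subset \frg$ be an abelian subalgebra, so that $\exp \colon V \to G$ is a homomorphism. For a compactly supported complex measure $\mu$ on $V$, let $\exp_*\mu$ be its image on $G$, and put $\hat{\mu}(\xi)=\int_V e^{i\xi(v)}d\mu(v)$ for $\xi$ in the real dual $V^*$. The next lemma is a variant of the well-known fact that the multipliers of an amenable group are coefficients of unitary representations.
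\begin{lem} \label{lem:plancherel}
Let $\mu_1,\ldots,\mu_N$ be compactly supported complex measures on $V$ such that $\sum_j |\hat{\mu}_j(\xi)|^2 \leq M$ for all $\xi \in V^*$. Then for all $g_1,\ldots,g_N \in G$,
\[
  \Bigl\| \frac{1}{N}\sum_{j=1}^N g_j \exp_*\mu_j \Bigr\|_* \leq \sqrt{\frac{M}{N}}.
\]
\end{lem}
\begin{proof}
Let $\varphi,P,Q$ be as in \eqref{eq:PQ}, and put $c_j=\langle g_j\exp_*\mu_j,\varphi \rangle$. By the Cauchy--Schwarz inequality, it is enough to show that $\sum_j |c_j|^2 \leq M$.

Fix a Euclidean norm on $V$, let $B_r$ be the closed ball of radius $r$ around $0$, and choose $\rho$ such that all $\mu_j$ are supported in $B_{\rho}$. Let $P_r$ be the function on $V$ that equals $P \circ \exp$ on $B_{r+\rho}$ and vanishes elsewhere. For $w \in B_r$ and $v \in B_{\rho}$, equation \eqref{eq:PQ} gives
\[
  \varphi(g_j\exp v)=\langle P_r(w+v),Q(\exp(w)g_j^{-1}) \rangle.
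\]
Hence $|c_j| \leq \|\int P_r(w+v)d\mu_j(v)\|$ for every $w \in B_r$. We square, sum over $j$, integrate over $w$, and apply Plancherel's theorem for Hilbert space valued functions:
\begin{align*}
  \operatorname{vol}(B_r)\sum_j |c_j|^2 &\leq \sum_j \int_V \Bigl\| \int_V P_r(w+v)d\mu_j(v) \Bigr\|^2dw \\
  &= \int_{V^*} \sum_j |\hat{\mu}_j(\xi)|^2\|\hat{P}_r(\xi)\|^2d\xi \leq M\|P_r\|_2^2 \leq M\operatorname{vol}(B_{r+\rho}).
\end{align*}
Now divide by $\operatorname{vol}(B_r)$ and let $r \to \infty$.
\end{proof}

\subsection{Lie algebras of higher rank}
The rank condition enters through the following relation.
\begin{dfn} \label{dfn:leads}
For $Y,Z \in \frg$, we write $Y \rightsquigarrow Z$ if there are $X \in \frg$, $d \in \{1,2\}$ and pairwise commuting elements $Y_0,\ldots,Y_d \in \frg$ with $Y_0=Y$ and $Y_d=Z$ such that
\[
  e^{x\ad X}Y=Y_0+\cdots+x^dY_d, \qquad x \in \bbR.
\]
\end{dfn}
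In the two examples below, $e_{ij}$ denotes a matrix unit.
\begin{exm}[The special linear algebra] \label{exm:sl3}
In $\mathfrak{sl}(3,\bbR)$, put $E_1=e_{12}$, $F_1=e_{21}$, $E_2=e_{23}$, $F_2=e_{32}$ and $H=\diag(1,0,-1)$. Then $[E_1,F_1]+[E_2,F_2]=H$. With $X=e_{13}$, we have
\[
  e^{x\ad X}F_2=e_{32}+xe_{12}, \qquad e^{x\ad(-X)}F_1=e_{21}+xe_{23}.
\]
In each formula the two coefficients commute.
\end{exm}
\begin{exm}[The symplectic algebra] \label{exm:sp2}
The Lie algebra $\mathfrak{sp}(2,\bbR)$ consists of the real $4 \times 4$ matrices $\left(\begin{smallmatrix} A & B \\ B' & -A^t \end{smallmatrix}\right)$ with symmetric $2 \times 2$ blocks $B$ and $B'$. Put $E_1=e_{13}$, $F_1=e_{31}$, $E_2=e_{42}$, $F_2=e_{24}$ and $H=\frac{1}{2}\diag(1,-1,-1,1)$. Then $[E_1,F_1]+[E_2,F_2]=2H$. With $X=e_{12}-e_{43}$, we have
\begin{align*}
  e^{x\ad X}F_2&=e_{24}+x(e_{14}+e_{23})+x^2e_{13}, \\
  e^{x\ad X}F_1&=e_{31}-x(e_{32}+e_{41})+x^2e_{42}.
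\end{align*}
In each formula the three coefficients commute, since they lie in the same off-diagonal block.
\end{exm}
Every real simple Lie algebra of real rank at least two has a subalgebra isomorphic to $\mathfrak{sl}(3,\bbR)$ or $\mathfrak{sp}(2,\bbR)$ (see \cite[Theorem 7.2]{boreltits} and \cite[Chapter I, (1.6.2)]{margulis}). This standard fact, which is also used in \cite{hdl1}, and the two examples give the following lemma.
\begin{lem} \label{lem:configuration}
If $\frg$ has real rank at least two, then it contains nonzero elements $E_1,E_2,F_1,F_2,H$ such that
\begin{enumerate}
  \item[(i)] $[H,F_1]=-F_1$ and $[H,F_2]=-F_2$,
  \item[(ii)] $F_2 \rightsquigarrow E_1$ and $F_1 \rightsquigarrow E_2$,
  \item[(iii)] $H$ is a multiple of $[E_1,F_1]+[E_2,F_2]$.
\end{enumerate}
\end{lem}
We also recall a basic fact about subgroups that need not be closed.
\begin{lem} \label{lem:generation}
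Let $S$ be any subgroup of $G$. Then $\frs=\{W \in \frg \mid \exp(\bbR W) \subset S\}$ is a Lie subalgebra of $\frg$.
\end{lem}
\begin{proof}
The set $\frs$ is invariant under $\Ad(S)$, and so is its linear span $\frs'$. Differentiating $\Ad(\exp tW)$ for $W \in \frs$ shows that $\frs'$ is a subalgebra. Choose a basis $W_1,\ldots,W_l$ of $\frs'$ inside $\frs$. The products $\exp(t_1W_1)\cdots\exp(t_lW_l)$ lie in $S$ and cover a neighbourhood of the identity in the analytic subgroup with Lie algebra $\frs'$. Thus $S$ contains this analytic subgroup, and $\frs'=\frs$.
\end{proof}

\section{Simple Lie groups of higher rank do not have the Approximation Property} \label{sec:main}
\begin{thm} \label{thm:main}
If $G$ is a connected simple Lie group of real rank at least two, then $G$ does not have the AP.
\end{thm}
Choose $E_1,E_2,F_1,F_2,H$ as in Lemma \ref{lem:configuration}, put $a=\exp H$, and fix $f \in C_c^{\infty}(G)$ with $f \geq 0$ and $\int f=1$. The theorem is a consequence of the following statement.
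\begin{prp} \label{prp:cauchy}
The probability densities $fa^nf$ satisfy
\[
  \sum_{n=1}^{\infty} \|fa^{n+1}f-fa^nf\|_* < \infty.
\]
\end{prp}
\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition \ref{prp:cauchy}]
The sequence $(fa^nf)$ converges to some $m \in M_0A(G)_*$, and this limit takes the value $1$ on the constant function $1$. Since $\Ad(a^n)^{-1}F_1=e^nF_1$, the sequence $(a^n)$ leaves every compact subset of $G$. Hence, for $\varphi \in A(G) \subset C_0(G)$,
\[
  \langle m,\varphi \rangle=\lim_{n \to \infty} \iint \varphi(xa^ny)f(x)f(y)\,dx\,dy=0.
\]
So $m$ is a weak-* continuous functional on $M_0A(G)$ that separates $1$ from $A(G)$.
\end{proof}
To prove the proposition, we study the set
\[
  S=\Bigl\{ g \in G \Bigm\vert \sum_{n=1}^{\infty} \|fa^n(g-1)h\|_* < \infty \textrm{ for all } h \in C_c^{\infty}(G) \Bigr\}.
\]
It is a subgroup of $G$, because $C_c^{\infty}(G)$ is stable under translations and
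\[
  (g_1g_2-1)h=(g_1-1)(g_2h)+(g_2-1)h, \qquad (g^{-1}-1)h=-(g-1)(g^{-1}h).
\]
Our goal is to show that $a \in S$. Below, $C$ denotes a constant that may change from line to line, but does not depend on $n$, $N$, $j$ or $t$. The first step is a form of Mautner's lemma.
\begin{lem} \label{lem:mautner}
If $[H,Y]=-Y$, then
\begin{equation} \label{eq:mautner}
  \|fa^n(\exp(tY)-1)\|_1 \leq C|t|e^{-n}, \qquad t \in \bbR,\ n \geq 1.
\end{equation}
In particular, $\exp(\bbR Y) \subset S$.
\end{lem}
\begin{proof}
We have $fa^n(\exp(tY)-1)=(f\exp(te^{-n}Y)-f)a^n$, so \eqref{eq:lipschitz} applies. The last assertion follows from \eqref{eq:module}.
\end{proof}
Thus a long average in the direction of $Y$ can be inserted after $fa^n$ at little cost. The main estimate says that such an average produces almost invariance in another direction.
\begin{lem} \label{lem:key}
Suppose that $Y \rightsquigarrow Z$, and let $z=\exp(sZ)$ with $s \in \bbR$. For an integer $N \geq 1$, let $\nu_N$ be the distribution of $\exp(tY)$ when $t$ is uniformly distributed in $[-N^5,N^5]$. Then for every $h \in C_c^{\infty}(G)$,
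\[
  \|\nu_N(z-1)h\|_* \leq CN^{-\frac{1}{2}}.
\]
\end{lem}
\begin{proof}
Let $X,d,Y_0,\ldots,Y_d$ be as in Definition \ref{dfn:leads}. Let $V$ be the span of $Y_0,\ldots,Y_d$, and write $Y(x)=e^{x\ad X}Y \in V$. For $j=1,\ldots,N$, put $x_j=j/N^2$ and $u_j=\exp(-x_jX)$. Since $0<x_j \leq 1/N$, inequality \eqref{eq:lipschitz} for the test function $(z-1)h$ gives $\|(u_j-1)(z-1)h\|_1 \leq C/N$. By \eqref{eq:module}, it follows that
\begin{equation} \label{eq:perturb}
  \|\nu_N(z-1)h\|_* \leq \frac{C}{N}+\Bigl\| \frac{1}{N}\sum_{j=1}^N \nu_Nu_j(z-1) \Bigr\|_*\|h\|_1.
\end{equation}
We have $\exp(tY)u_j=u_j\exp(tY(x_j))$. Hence $\nu_Nu_j(z-1)=u_j\exp_*\mu_j$, where $\mu_j$ is the measure on $V$ obtained by convolving $\delta_{sZ}-\delta_0$ with the distribution of $tY(x_j)$, for $t$ uniform in $[-N^5,N^5]$. For $\xi \in V^*$,
\[
  \hat{\mu}_j(\xi)=\frac{\sin(N^5p(x_j))}{N^5p(x_j)}\bigl(e^{is\xi(Z)}-1\bigr), \qquad \textrm{where } p(x)=\xi(Y(x)),
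\]
and the fraction is read as $1$ if $p(x_j)=0$.

If $\xi(Z)=0$, then all $\hat{\mu}_j(\xi)$ vanish. Otherwise, $p$ is a polynomial of degree $d \leq 2$ with leading coefficient $\xi(Z)$, so $p(x)=\xi(Z)\prod_{l=1}^d(x-r_l)$ with $r_l \in \bbC$. The points $x_j$ are at least $N^{-2}$ apart, so for each $l$ at most one of them satisfies $|x_j-r_l|<\frac{1}{2}N^{-2}$. Therefore, for all but at most two indices $j$,
\[
  |p(x_j)| \geq \frac{|\xi(Z)|}{4N^4}, \qquad \textrm{and hence} \qquad |\hat{\mu}_j(\xi)| \leq \frac{|s\xi(Z)|}{N^5|p(x_j)|} \leq \frac{4|s|}{N}.
\]
For the remaining indices, $|\hat{\mu}_j(\xi)| \leq 2$. Thus $\sum_j |\hat{\mu}_j(\xi)|^2 \leq 8+16s^2$ for all $\xi \in V^*$. By Lemma \ref{lem:plancherel}, the last term in \eqref{eq:perturb} is at most $(8+16s^2)^{\frac{1}{2}}\|h\|_1N^{-\frac{1}{2}}$.
\end{proof}
\begin{lem} \label{lem:transfer}
If $[H,Y]=-Y$ and $Y \rightsquigarrow Z$, then $\exp(\bbR Z) \subset S$.
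\end{lem}
\begin{proof}
Let $z,h,\nu_N$ be as in Lemma \ref{lem:key}. Averaging \eqref{eq:mautner} over $t \in [-N^5,N^5]$ gives $\|fa^n(1-\nu_N)\|_1 \leq CN^5e^{-n}$. By \eqref{eq:module} and Lemma \ref{lem:key},
\begin{align*}
  \|fa^n(z-1)h\|_* &\leq 2\|fa^n(1-\nu_N)\|_1\|h\|_1+\|\nu_N(z-1)h\|_* \\
  &\leq C\bigl(N^5e^{-n}+N^{-\frac{1}{2}}\bigr).
\end{align*}
For $N=n^4$, this bound is $C(n^{20}e^{-n}+n^{-2})$, which is summable. Hence $z \in S$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prp:cauchy}]
Let $\frs$ be the Lie algebra attached to $S$ by Lemma \ref{lem:generation}. We use the three parts of Lemma \ref{lem:configuration}. By (i) and Lemma \ref{lem:mautner}, $\frs$ contains $F_1$ and $F_2$. By (i), (ii) and Lemma \ref{lem:transfer}, it contains $E_1$ and $E_2$. By (iii), it then contains $H$. Thus $a \in S$, and the proposition follows by taking $g=a$ and $h=f$ in the definition of $S$.
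\end{proof}
\begin{rmk}
A lattice has the AP if and only if the ambient group does \cite{haagerupkraus}, so the results on lattices in \cite{hdl1} follow from Theorem \ref{thm:main} as they do there. The method of \cite{hdl1} also gives the asymptotic behaviour of bi-invariant multipliers throughout the Weyl chamber. The proof above does not need this finer information, and we do not reprove it.
\end{rmk}

\end{document}
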